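# Gauge theories with open algebras: off-shell closure and the BRST-exact form of the effective action

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effective action of a gauge theory is the classical action plus a BRST-exact term when the BRST operator is nilpotent off shell. For open gauge algebras this nilpotency fails. We prove that it can be restored in every irreducible local gauge theory by countably many auxiliary fields of ghost number zero. These fields enter the classical action bilinearly and require no new ghosts. The transformation laws are local formal power series in them, and eliminating them returns the original master action exactly. For reducible theories we obtain the same result with auxiliary fields of both signs of ghost number. Negative ghost numbers cannot be avoided in four-dimensional non-abelian BF theory or in the Freedman–Townsend model, however many fields are added.

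## 1. Introduction

The BRST symmetry [1] organizes the gauge fixing of Yang–Mills theory around a nilpotent operator $Q$. Kachkachi, Lamine and Sarih [2] described it in terms of fiber bundles and concluded that

$$S_{\rm eff}=S_0+Q\Psi ,\tag{1.1}$$

so that all effective actions of a given theory are cohomologically equivalent (their Proposition 5 and Corollary 2). They present this as valid for any gauge theory, but they assume that $Q^2=0$ holds without the field equations.

That assumption fails when the gauge algebra is open. The effective action then contains higher ghost vertices [3]. In the Batalin–Vilkovisky formalism [4] these come from the terms of the master action that are nonlinear in the antifields. Auxiliary fields sometimes remove such terms, as in simple supergravity [5]. Counting arguments exclude finite sets of them for several theories with extended supersymmetry [6], and harmonic superspace supplies infinite sets in particular cases [7]. Whether suitable fields always exist is the auxiliary field problem.

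The general results known to us are partial. Near a regular point an open algebra can be closed by changing its generators, but the change is in general nonlocal in spacetime [8]. Djeghloul and Tahiri [9] proposed auxiliary fields for irreducible theories. They assume that a matrix built from the non-closure functions is invertible and that the linearized gauge condition is injective (their eqs. (44) and (54)). Ghaffor and Tahiri [10] treated BF theories with fields of negative ghost number and asked for an extension to general reducible theories. Hulík and Grassi [11] recently gave a criterion for rigid supersymmetry, within an ansatz of finitely many bosonic auxiliary fields with constant couplings. Symmetries acting up to homotopy can be made strict on a larger complex [12], but this does not by itself give an invariant classical action.

In this paper we settle the problem for irreducible gauge theories, allowing countably many auxiliary fields and formal power series in them. Every such theory has a local off-shell formulation, and hence an effective action of the form (1.1). Nothing is assumed about the structure functions, the order of the master action in the antifields, or the statistics of the gauge parameters. We also show that irreducibility cannot be dropped, unless negative ghost numbers are admitted.

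Our method moves the failure of closure onto new fields and then repeats the operation. That adding fields can move the failure in this way is seen in an example in [11]. We borrow the use of formal variables and of a recursion in their degree from Fedosov and from the parent formalism [13]. The bookkeeping of infinite sums uses Ehrhard's finiteness spaces [14].

Section 2 constructs one step of the procedure. Section 3 iterates it and derives (1.1). Section 4 treats BF theory, and Section 5 lists open problems.

## 2. Towers of auxiliary fields

### 2.1 Fields and functionals

Spacetime is $\mathbb R^d$. Each field $\Phi^A$ has an antifield $\Phi^*_A$ of ghost number $-1-{\rm gh}\,\Phi^A$. A *master action* is an even functional $S$ of ghost number zero with $(S,S)=0$, and $S_0$ is its value at zero antifields. We write $\langle\Phi^*,V\rangle$ for the functional, linear in the antifields, whose Hamiltonian vector field acts on the fields as $V$. Signs fixed by the Koszul rule are suppressed or written $\pm$.

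The original theory has finitely many fields: $\varphi$ of ghost number zero, bosonic or fermionic, and ghosts of positive ghost number. A local function is smooth in $x$ and in finitely many derivatives of $\varphi$, and polynomial in finitely many derivatives of the other variables. *Degree* means the degree of this polynomial. A functional is a formal sum of *terms*. There is one term for each finite list of variables other than $\varphi$, and it is the integral of a local function having exactly these factors.

When there are infinitely many fields, we equip their index set with two families of subsets, $\mathcal F$ and $\mathcal F^*$. Each family must consist of exactly those sets that meet every member of the other in a finite set.

A set of variables is *admissible* if its fields are indexed by a member of $\mathcal F$ and its antifields by a member of $\mathcal F^*$. The nonzero components of a configuration must form an admissible set. A functional is *admissible* if, on each admissible set and in each degree, it has finitely many terms. A family $(V^A)$ is admissible if $\int\rho_AV^A$ is, where $\rho$ is an independent copy of $\Phi^*$. All functionals below are admissible.

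Fix a functional $F$, an admissible set and a degree. The indices with $\delta F/\delta\Phi^A\neq0$ meet any $u\in\mathcal F$ in a finite set, as one sees by adding $u$ to the admissible set. So they form a member of $\mathcal F^*$. Likewise the indices with $\delta F/\delta\Phi^*_A\ne0$ form a member of $\mathcal F$. Hence brackets and iterated brackets are finite sums on each admissible set and in each degree, and the usual identities hold.

### 2.2 Closed sets of fields

A set $\Xi$ of fields is *closed* in a functional $S$ if

$$S=\langle\Xi^*,V\rangle+T,\tag{2.1}$$

where $V$ depends only on $\Xi$ and $T$ does not contain $\Xi^*$. If $S$ is a master action, $V$ is the restriction of $(S,\cdot)$ to functions of $\Xi$, so $V^2=0$ identically. The empty set is always closed.

Let $z$ denote the fields outside $\Xi$. A *closing step* for $(S,\Xi)$ is a master action $S^+$, with new fields $w^A,\lambda_A$ and their antifields, that has three properties.

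- **(C1)** The set $\Xi\cup z\cup w$ is closed in $S^+$, with the same $V$ on $\Xi$.
- **(C2)** At zero antifields, $S^+=S_0+\int\lambda\beta$. Here $w\mapsto\beta$ is an invertible change of variables at fixed values of the other fields.
- **(C3)** At $\lambda^*=w^*=0$, $S^+=S+\int\tilde\lambda\tilde w$. Here $(\lambda,w)\mapsto(\tilde\lambda,\tilde w)$ is invertible at fixed values of the old fields and antifields.

In the rest of this section we assume that the only fields of nonzero ghost number are finitely many ghosts $c$ of ghost number one.

### 2.3 The tower attached to a field

Let $c^a$ run over the ghosts and all their derivatives, and let $\Lambda$ be the graded polynomial algebra they generate. Introduce formal variables $\theta^a$, with the parity of $c^a$, and $y^a$, with the opposite parity. Put

$$d_\theta=\theta^a\frac{\partial}{\partial y^a},\qquad d_c=c^a\frac{\partial}{\partial y^a},\qquad \varepsilon(f)=f\big|_{y=0,\ \theta=c}.$$

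For $q\ge1$, let $P^q$ be the space of $d_\theta$-closed polynomials in $y,\theta$ of degree $q$ in $\theta$. An element of degree $k-1$ in $y$ has *level* $k$. Set

$$\mathcal K^q=\Lambda\oplus(P^q\otimes\Lambda),$$

with the first summand at level zero. Let $\partial$ vanish on the first summand and equal $\varepsilon+d_c$ on the second. It lowers the level by one and preserves the total polynomial degree.

The next lemma is the graded form of the known linear resolution of the powers of the maximal ideal of an exterior algebra [15].

**Lemma 1.** *We have $\partial^2=0$. There is a linear map $h$, preserving total degree and raising the level by one, such that*

$$\partial h+h\partial=1-p,\tag{2.2}$$

*where $p$ projects onto the polynomials of degree less than $q$ at level zero.*

*Proof.* Let $\mathcal T$ be the part of $\mathbb R[y,\theta,c]$ of degree at least $q$ in $\theta$, with differential $d_c-d_\theta$. In each total degree, its filtrations by the degrees in $\theta$ and in $c$ are finite.

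The Poincaré lemma for $d_\theta$ shows that the inclusion of $(P^q\otimes\Lambda,d_c)$ in $\mathcal T$ is a quasi-isomorphism. The Poincaré lemma for $d_c$ shows the same for the inclusion of $\mathbb R[\theta]^{\ge q}$, with zero differential.

The map $\varepsilon:\mathcal T\to\Lambda^{\ge q}$ vanishes on the image of $d_c-d_\theta$, and it is bijective on $\mathbb R[\theta]^{\ge q}$. It is therefore a quasi-isomorphism, and so is its restriction to $P^q\otimes\Lambda$. Hence $\mathcal K^q$ is a complex with cohomology $\Lambda^{<q}$. A homogeneous splitting of this complex of vector spaces gives $h$. ∎

For each field $z^i$ outside $\Xi$, let $g_i\in\{0,1\}$ be its ghost number and put $q_i=g_i+1$. Choose a homogeneous basis $e_A$ of $P^{q_i}$. Introduce fields $w^{iA}$ and $\lambda_{iA}$, of ghost number zero and equal parity, such that

$$w^i(y,\theta)=\sum_Ae_Aw^{iA}$$

has parity opposite to that of $z^i$. Write $\zeta=(z,w)$, and define $J$ by

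$$K=\langle z^*,\varepsilon(w)\rangle+\langle w^*,d_cw\rangle=\int J_{iA}\,w^{iA}.\tag{2.3}$$

Each $J_{iA}$ is a finite sum. It is linear in the undifferentiated $\zeta^*$, with coefficients in $\Lambda$.

We extend the support families to the indices $(i,A)$ of $w$ as follows.

- A set is in $\mathcal F^*$ if its levels are bounded and its indices $i$ form a member of $\mathcal F^*$.
- A set is in $\mathcal F$ if, at each level, its indices $i$ form a member of $\mathcal F$ and each $i$ occurs finitely often.

For $\lambda$ the two families are exchanged.

Sets of the two kinds meet finitely. Suppose that a set is not of the first kind. Then it has an infinite subset of the second kind: take one element at each of infinitely many levels, or one element over each index of an infinite member of $\mathcal F$. A set that is not of the second kind meets infinitely often some set $\{(i,A):i\in v,\ A\text{ of level }k\}$ with $v\in\mathcal F^*$. So the requirement of Section 2.1 holds. Both $K$ and $\int\lambda w$ are admissible.

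### 2.4 Weights and the leading action

Assign weights to the variables as follows, where $k$ is the level and $g=g_i$.

| variable | old field of ghost number 0 | its antifield | $c$ | $c^*$ | $w,\ \lambda^*$ | $\lambda,\ w^*$ |
|---|---|---|---|---|---|---|
| weight | $0$ | $-1$ | $2$ | $-4$ | $g-2k$ | $2k-g-1$ |

The weight of a term is one plus the sum of the weights of its factors. Split the bracket as $(\,,)_0+(\,,)_1$, where $(\,,)_1$ contracts $c$ with $c^*$. Then $(\,,)_0$ adds weights, and $(\,,)_1$ raises their sum by one.

Consider a term of $S$ with $m$ antifields of ghost number $-1$ and $m'$ factors $c^*$. It contains $m+2m'$ ghosts, so its weight is $1+m\ge1$. The functionals $K$ and $\int\lambda w$ have weight zero.

The variables $\lambda$ and $w^*$ have bounded level on any admissible set. So on such a set, in each degree, the weight is bounded above. Consequently *every series whose weights tend to $+\infty$ converges to an admissible functional*.

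Let $F_0=\pm\int\lambda^{*}J$, with the sign chosen so that $(F_0,\lambda)=J$. It has weight zero and degree at least three. Thus ${\rm ad}\,F_0$ raises the degree and can be exponentiated.

Put $Y=(F_0,w)_0=\pm d_c\lambda^*$. Both $J$ and $Y$ depend only on antifields and ghosts, so $(F_0,\cdot)_0$ annihilates them. Also $\int JY=0$, because this is $K$ evaluated at $w=Y$, and $\partial^2=0$. Therefore

$$e^{{\rm ad}F_0}\Big(S+\int\lambda w\Big)=S_{\rm lead}+(\text{weight}\ge1),\tag{2.4}$$

where

$$S_{\rm lead}=\int(\lambda+J)(w+Y)=\int\lambda w+K+\int\lambda Y .$$

By the weight-zero part of the master equation, $\sigma=(S_{\rm lead},\cdot)_0$ squares to zero. It acts by

$$\sigma w=\pm d_cw,\qquad \sigma w^*=\pm(\lambda+J),\qquad\sigma\lambda^*=\pm(w+Y).\tag{2.5}$$

Moreover $\sigma z^i=\pm\varepsilon(w^i)$ when $g_i=0$, and $\sigma\lambda$ is bilinear in $c$ and $\lambda$. All the remaining variables, including $c$, are annihilated.

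### 2.5 Removal of the non-closed terms

Let $\mathcal B$ be the space of functionals in which $\Xi\cup\zeta$ is closed. Its terms are of two types: those containing no antifield of $\Xi\cup\zeta$, and those containing exactly one such antifield and neither $\lambda$ nor $\lambda^*$. The space $\mathcal B$ is stable under both brackets and contains $S_{\rm lead}$.

**Lemma 2.** *Let $N$ have ghost number zero and weight $\nu$, and not contain $\Xi^*$. If $\sigma N\in\mathcal B$, then $N-\sigma F\in\mathcal B$ for some $F$ of ghost number $-1$ and weight $\nu$. One can choose $F$ so that each of its terms contains $w^*$, does not contain $\Xi^*$, and lies outside $\mathcal B$.*

*Proof.* Write $\sigma=\sigma_0+\sigma_1$, where $\sigma_1$ sends $w^*$ to $\pm\lambda$ and annihilates the other variables. Then $\sigma_0$ preserves the degree $m$ in $\zeta^*$, $\sigma_1$ lowers it by one, and $\sigma_0^2=0$.

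*An auxiliary complex.* Let $\mathcal V$ be the space of admissible families $M$ that are indexed by the fields $\zeta$ and do not contain $\Xi^*$. Give $M$ the ghost number and weight of $\int\rho M$, where $\rho$ is a copy of $\zeta^*$. For each $i$, the components of $M$ form a series in $\mathcal K^{q_i}$ whose coefficients are free of ghosts.

Let $\sigma_0$ act on $\rho$ as it does on $\zeta^*$, and define $D$ by $\sigma_0\int\rho M=\int\rho\,DM$. Then $D^2=0$. Since $J$ contains no derivatives of antifields, (2.3) and (2.5) give

$$D=\partial+\sigma',$$

where $\sigma'$ applies $\sigma_0$ to each component and preserves the level. The maps $N\mapsto\delta N/\delta\zeta^*$ and $M\mapsto\int\zeta^*M$ intertwine $\sigma_0$ and $D$. Their composite is multiplication by $m$.

*Its acyclicity.* Let $h$ act on the factor $\mathcal K^{q_i}$. It replaces each term by finitely many terms with the same $i$ and the same factors other than ghosts. It therefore preserves admissibility. It also preserves the weight.

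Every variable other than $c$ has ghost number at most zero. So if ${\rm gh}\,M\ge0$, the component of $M$ along $z^i$ has degree at least $q_i$ in the ghosts, and $pM=0$. In these ghost numbers Lemma 1 gives

$$G:=Dh+hD=1+(\sigma'h+h\sigma').$$

The operator in parentheses raises the level by one. Hence $G$ is inverted by a geometric series that is finite at each level. The inverse preserves admissibility, since $\rho$ has bounded level on admissible sets. As $G$ commutes with $D$,

$$M=D\,hG^{-1}M+hG^{-1}DM\qquad({\rm gh}\,M\ge0).\tag{2.6}$$

The subspace $\mathcal V_0$ of families depending only on $\Xi$ and $\zeta$ is preserved by $D$, $h$ and $G^{-1}$.

*Construction of $F$.* The operator $\sigma$ preserves the total degree $n$ in $\zeta^*$ and $\lambda$. We treat each $n$ separately. The solution for $n$ has degree at least $n$, so the solutions can be summed.

Let $N_m$ be the part of $N$ of highest degree $m\le n$ in $\zeta^*$. If $m=0$, then $N\in\mathcal B$. Otherwise put

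$$M=\frac{\delta N_m}{\delta\zeta^*},\qquad H_m=\frac1m\int\zeta^*\,hG^{-1}M .$$

If $m\ge2$, the hypothesis $\sigma N\in\mathcal B$ gives $DM=0$, so $N_m=\sigma_0H_m$ by (2.6). Replacing $N$ by $N-\sigma H_m$ then lowers $m$ and leaves $\sigma N$ unchanged. If $m=1$, the hypothesis gives $DM\in\mathcal V_0$, so $N-\sigma H_1\in\mathcal B$.

Take $F=\sum H_m$. Every term contains $w^*$, because the image of $h$ has no component at level zero. Terms lying in $\mathcal B$ may be dropped, because $\sigma\mathcal B\subset\mathcal B$. ∎

**Proposition 1.** *Under the assumption of Section 2.2 on ghost numbers, $(S,\Xi)$ has a closing step whose new fields all have ghost number zero.*

*Proof.* We start from (2.4) and apply canonical transformations whose generators do not contain $\Xi^*$. The bracket of such a generator with $\langle\Xi^*,V\rangle$ does not contain $\Xi^*$ either. So the dependence of the action on $\Xi^*$ remains exactly $\langle\Xi^*,V\rangle$.

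Suppose that the action has reached the form

$$S_{\rm lead}+B+N+(\text{weight}>\nu),$$

where $B\in\mathcal B$ has weight at least one and $N$ has weight $\nu\ge1$. Modulo $\mathcal B$, the weight-$\nu$ part of the master equation reads $2\sigma N=0$. Lemma 2 then supplies a generator $F_\nu$ of weight $\nu$. With the appropriate sign, $e^{{\rm ad}F_\nu}$ brings the weight-$\nu$ part into $\mathcal B$ and leaves lower weights unchanged.

The product

$$U=\cdots e^{{\rm ad}F_2}\,e^{{\rm ad}F_1}\,e^{{\rm ad}F_0}$$

converges by Section 2.4. The master action $S^+=U(S+\int\lambda w)$ lies in $\mathcal B$, which proves (C1).

The same convergence argument applies to $\int\rho\,v$, where $v$ runs over the variables and $\rho$ is a spectator copy of their conjugates. Moreover all generators have degree at least two, so they never lower the degree. Thus $U$ and $U^{-1}$ are admissible formal changes of variables.

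At zero antifields, only the parts of the generators that are linear in the antifields act. The generator $F_0$ has no such part, and for $\nu\geq1$ it has the form $\int w^*M$. So $U$ then fixes every field except $w$. With $\beta=U(w)$ at zero antifields, we obtain (C2).

Finally, every generator lies in the ideal generated by $\lambda^*$, $w^*$ and their derivatives. Hence $U$ preserves this ideal, and it fixes the old fields and antifields modulo the ideal. Taking $\tilde\lambda=U(\lambda)$ and $\tilde w=U(w)$ modulo the ideal gives (C3). ∎

## 3. Cohomological form of the effective action

An *off-shell formulation* of $S$ is a master action

$$\hat S=\hat S_0+\langle\hat\Phi^*,Q\rangle,\tag{3.1}$$

linear in the antifields, whose fields $\hat\Phi$ are the original fields $\Phi$ together with auxiliary fields. We require that, when the auxiliary antifields vanish, the equations of the auxiliary fields have a unique formal solution, on which $\hat S$ equals $S$. This is the usual elimination of auxiliary fields [16]. The master equation for (3.1) is equivalent to $Q^2=0$ and $Q\hat S_0=0$.

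Suppose that closing steps are applied successively, starting from $(S,\emptyset)$, each to the closed set produced by the previous one. We call $\Phi$ generation $0$, and the fields $(\lambda_r,\beta_r)$ of step $r$ generation $r$. A configuration of the fields must have an admissible support in each generation and vanish in all but finitely many generations. Antifields may be nonzero in every generation.

**Proposition 2.** *An infinite sequence of closing steps gives an off-shell formulation with*

$$\hat S_0=S_0+\sum_{r\ge1}\int\lambda_r\beta_r .\tag{3.2}$$

*The variation of generation $r$ depends only on the generations up to $r+1$. For $r\ge2$ it vanishes when all generations from $r-1$ on vanish.*

*Proof.* Let $S^{(r)}$ be the action after step $r$. Its closed set consists of $w_r$ and the generations below $r$. By (C1), the vector fields on these closed sets extend one another. They define a vector field $Q$ with $Q^2=0$.

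By (C2), we may use the $\beta_r$ as coordinates in place of the $w_r$. Generation $r$ lies in the closed set of $S^{(r+1)}$, so its variation depends only on the generations up to $r+1$.

Let $Q^{(r)}$ be the action of $(S^{(r)},\cdot)$ on the fields, taken at zero antifields. It agrees with $Q$ on the generations below $r$. The master equation and (C2) give

$$Q^{(r)}\Big(S_0+\sum_{k\le r}\int\lambda_k\beta_k\Big)=0 .\tag{3.3}$$

The variation of $\int\lambda_k\beta_k$ vanishes wherever generation $k$ does. So (3.3) with $r=n+1$ shows that $Q\hat S_0=0$ on configurations supported in the generations up to $n$. This holds for every $n$.

Next let $m\ge n+2$, and take (3.3) with $r=m+1$. Set to zero all generations above $n$ except generation $m$. The variations of the generations up to $n$ do not depend on generation $m$. The part of (3.3) linear in generation $m$ is therefore

$$\int\big(Q\lambda_m\,\beta_m\pm\lambda_m\,Q\beta_m\big)=0,$$

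with $Q\lambda_m$ and $Q\beta_m$ evaluated at $\lambda_m=\beta_m=0$. Both must vanish. This proves the last assertion. It also shows that $Q$ preserves the support condition, so (3.1) is admissible.

It remains to eliminate the auxiliary fields. At zero auxiliary antifields, (C1)–(C3) for the first step give

$$\hat S=S^{(1)}\big|_{\lambda_1^*=w_1^*=0}+\sum_{r\ge2}\int\lambda_r\beta_r=S+\int\tilde\lambda\tilde w+\sum_{r\ge2}\int\lambda_r\beta_r .$$

This has exactly one stationary point in the auxiliary fields, and its value there is $S$. ∎

**Proposition 3 (main result).** *Let $S$ be any local master action with finitely many fields, all of ghost number $0$ or $1$. Then $S$ has an off-shell formulation with classical action (3.2), in which all the auxiliary fields have ghost number zero.*

*Proof.* The closing step of Proposition 1 preserves its own hypothesis, so it can be repeated indefinitely. Apply Proposition 2. ∎

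Under the standard regularity conditions, every irreducible gauge theory has such a master action [17]. Examples are the Poisson sigma model and the four-dimensional supergravities without antisymmetric tensor gauge fields, including $N=8$.

By ghost number, $Q$ is linear in $c$ on the fields of ghost number zero and quadratic in $c$ on the ghosts. So $Q^2=0$ says that the gauge transformations of (3.2) close without field equations, with the original gauge parameters and field-dependent structure functions. Differentiating the identity $\hat S=S$ on the auxiliary solution with respect to $\Phi^*$ shows that $Q\Phi$ reduces to the original transformation at $\lambda=\beta=0$.

For reducible theories we use a simpler step, in which the antifields are copied as fields, as was done for BF theory in [10].

**Proposition 4.** *Every local master action with finitely many fields of non-negative ghost number has an off-shell formulation with classical action (3.2), if auxiliary fields of arbitrary ghost number are allowed. Each generation is finite.*

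*Proof.* Given (2.1), let $\lambda$ have the ghost number and parity of $z^*$, and let $w$ have those of $(S,z)$. Put $Z=z\pm\lambda^*$, with signs such that $(Z,\lambda)$ is a canonical pair like $(z,z^*)$. Then both $Z$ and $\lambda$ commute with $z^*-\lambda$. Hence

$$S^+=\langle\Xi^*,V\rangle+T(\Xi,Z,\lambda)+\int(z^*-\lambda)\,w$$

satisfies the master equation, and (C1) holds.

Taylor's formula gives an $X$ with

$$T(\Xi,z,\lambda)-T(\Xi,z,z^*)=\int(\lambda-z^*)X .$$

Then (C3) holds with $\tilde\lambda=\lambda-z^*$ and $\tilde w=X-w$, and (C2) holds with $\beta=X|_{z^*=0}-w$. All the successive actions are affine in the fields $w$, so these shifts are well defined. Apply Proposition 2. ∎

Now add the usual non-minimal pairs, with $Q\bar c=b$ and $Qb=0$. Let $\Psi$ be any local gauge fermion in the original and non-minimal fields. It may depend on the ghosts in any way.

**Corollary 1.** *In the cases of Propositions 3 and 4, the effective action is*

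$$\hat S_{\rm eff}=\hat S_0+Q\Psi,\qquad Q^2=0\ \text{ off shell}.\tag{3.4}$$

*Two choices of $\Psi$ give actions that differ by a $Q$-exact term. Eliminating the auxiliary fields from (3.4) gives the Batalin–Vilkovisky gauge-fixed action of $S$, with all its higher ghost vertices.*

*Proof.* Put $\hat\Phi^*=\delta\Psi/\delta\hat\Phi$ in (3.1), extended by the non-minimal pairs. This gives (3.4) and sets the auxiliary antifields to zero. The expressions substituted for $\Phi^*$ contain no auxiliary fields, so the substitution commutes with the elimination. ∎

## 4. BF theory

Let $\mathfrak g$ be a non-abelian Lie algebra and let $d=4$. The master action of BF theory is [18]

$$S_{BF}=\int\Big\langle\mathbf B,\ d\mathbf A+\tfrac12[\mathbf A,\mathbf A]\Big\rangle,\tag{4.1}$$

where

$$\mathbf A=c+A+B^*+\tau^*+\eta^*,\qquad\mathbf B=\eta+\tau+B+A^*+c^* .$$

The components are listed by form degree, from $0$ to $4$. The theory is first-stage reducible, and the ghost for ghost $\eta$ has ghost number two.

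The master action of the Freedman–Townsend model [19] is obtained by dropping $c$ and $c^*$ and adding $\frac12\int\langle A,*A\rangle$, for an invariant metric on $\mathfrak g$. Both actions contain the term

$$\tfrac12\int\langle\eta,[B^*,B^*]\rangle .\tag{4.2}$$

We expand all actions about the origin, where the auxiliary solution is taken to vanish. Two master actions with fields of non-negative ghost number are called *equivalent* if they are joined by a finite chain of the following moves:

- local canonical transformations, with local inverses, that preserve the ghost number and the origin;
- addition or removal of decoupled trivial variables with a quadratic action, such as $\int uv$ or $\int u^*v$.

**Proposition 5.** *No master action equivalent to that of four-dimensional non-abelian BF theory, or to that of the Freedman–Townsend model, has an off-shell formulation whose auxiliary fields all have non-negative ghost number. This holds for finite and for infinite sets of auxiliary fields.*

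*Proof.* Let $S_{[2]}$ and $S_{[3]}$ be the quadratic and cubic parts of a master action. Consider triples $(\xi,\xi',\eta)$ of solutions of the equations of $S_{[2]}$ on an open set $\Omega\subset\mathbb R^4$. We require that $\xi$ and $\xi'$ lie in the components of ghost number $-1$, that $\eta$ lie in those of ghost number $2$, and that $\xi'$ have compact support. Say that the action has *property (V)* if the polarization of $S_{[3]}$ vanishes on all such triples.

*Property (V) is invariant under equivalence.* Under a change of variables $v\mapsto U_1v+U_2(v,v)+\cdots$, the differential operator $U_1$ maps triples bijectively to triples. The extra cubic terms are pairings $S_{[2]}(U_1v_1,U_2(v_2,v_3))$. They vanish on a triple, since $U_1v_1$ is a solution and one of the two arguments has compact support. Trivial variables do not change $S_{[3]}$, and solutions both project to the old variables and extend by zero.

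*An off-shell formulation implies (V).* Set the auxiliary antifields to zero. Let $a(v)$ be the solution for the auxiliary fields, and let $a_1(v)$ be its linear part. By stationarity, $\hat S(v,a_1(v))$ and $\hat S(v,a(v))=S(v)$ agree through cubic order.

The map $a_1$ is linear and preserves the ghost number, and the auxiliary fields have non-negative ghost number. So $a_1$ contains no antifields. Since $\hat S$ is at most linear in the antifields, so is $S_{[3]}$. Both $\xi$ and $\xi'$ are antifield components, so (V) holds.

*The two models violate (V).* Take $\Omega=(\mathbb R^3\setminus\{0\})\times\mathbb R$, with radial coordinate $r$ and fourth coordinate $t$. Let $\omega$ be the solid angle form, and let $\omega'=f(r,t)\,dr\wedge dt$, where $f$ is a bump function of integral one supported in $r>0$. Both forms are closed, and $\omega'$ has compact support.

Choose $X,X'\in\mathfrak g$ and a constant $\eta$ with $\langle\eta,[X,X']\rangle\ne0$. Put $\xi=X\omega$ and $\xi'=X'\omega'$ in the component $B^*$. The only linearized equations involving these components are $dB^*=0$ and $d\eta=0$, and they are satisfied. On this triple, (4.2) gives

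$$\pm\langle\eta,[X,X']\rangle\int\omega\wedge\omega'=\pm4\pi\,\langle\eta,[X,X']\rangle\neq0 .\qquad∎$$

Proposition 3 therefore fails as soon as ghost number two is admitted. The negative ghost numbers used in [10] and in Proposition 4 are unavoidable for these models.

## 5. Conclusion and perspectives

We have shown that the form (1.1) of the effective action, with an off-shell nilpotent $Q$, can be reached in every irreducible local gauge theory by adding auxiliary fields of ghost number zero. It can be reached in every reducible theory if auxiliary fields of arbitrary ghost number are allowed, and in general only then.

The construction is classical and formal in the auxiliary fields. It uses infinitely many of them, so it does not conflict with the counting arguments of [6]. We make no claim about convergence of the series or about the path integral measure.

Three questions remain. One is to characterize the reducible theories for which ghost number zero suffices. Another is to decide when a subalgebra that already closes can keep its standard action on the auxiliary fields. The last is to extend the result to the quantum master equation.
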